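\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{geometry}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\begin{titlepage}
\vspace*{0.7cm}
\begin{center}
{\Large\bf Logarithmic stabilisation of all K\"ahler moduli\\[2mm]
in general type IIB Calabi-Yau orientifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace*{1.2cm}

\begin{abstract}
\noindent
We show that the logarithmic loop corrections induced by $D7$-branes can by themselves fix the whole K\"ahler class of a type IIB orientifold, for any number of moduli and without a special form of the volume. We work with the effective K\"ahler potential of Antoniadis, Chen and Leontaris. For stacks on nef divisors with negative logarithmic coefficients, we find the necessary and sufficient condition for stabilisation. It is a set of linear inequalities on the coefficients, determined by the intersections of the branes. When it holds, the vacuum is unique at leading order, lies inside the K\"ahler cone at exponentially large volume, and has an explicitly known spectrum. One stack on an ample divisor suffices, while the usual system of three stacks is a degenerate boundary case. D-terms are not needed to fix the ratios of the moduli, and a single positive term in the potential lifts the vacuum to a de Sitter minimum.
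\end{abstract}
\end{titlepage}

\section{Introduction}

A string compactification can describe an accelerating universe only if its moduli are fixed at positive energy. In type IIB orientifolds, 3-form fluxes give masses to the axion-dilaton and the complex structure, but they leave the K\"ahler class free~\cite{GKP}. The best known remedies add instanton or gaugino condensation terms to the superpotential~\cite{KKLT,LVS}. These require special divisors, which has motivated attempts to use only perturbative corrections to the K\"ahler potential~\cite{pert}.

Antoniadis, Chen and Leontaris~\cite{ACL} proposed such a mechanism, based on corrections that grow as the logarithm of the volume transverse to a $D7$-brane~\cite{AB}. They studied three moduli with volume $\cV=\sqrt{\tau_1\tau_2\tau_3}$ and three stacks of branes. In their model the logarithms alone give a minimum only if their three coefficients are exactly equal, and even then they fix only $\cV$. Three D-terms fix the two ratios and produce a de Sitter (dS) vacuum. They also concluded that three stacks are the minimum.

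Later work showed that the $\alpha'^3$ correction makes the volume exponentially large~\cite{ACL2}, and embedded the model in a Calabi-Yau threefold with the same volume form~\cite{LS}. The scheme is now called the perturbative large volume scenario; see~\cite{review} for a recent account. In the versions known to us, the ratios are fixed either by D-terms~\cite{ACL,ACL2,Bera} or by further loop and $F^4$ corrections of higher order in $1/\cV$~\cite{LS,Bas}. Resummed logarithms of the overall volume were studied in~\cite{BQ}. Two other mechanisms are close in scope to ours. The $F^4$ terms can fix any number of moduli in an anti-de Sitter (AdS) vacuum, by competing with the two-derivative potential, if the Euler number is positive and their coefficient has the right sign~\cite{CLW}. One non-perturbative term on an ample divisor can also fix all of them, and it aligns the K\"ahler form with that divisor~\cite{BBKR}.

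In this work we keep the K\"ahler potential of~\cite{ACL} and solve the minimisation problem for arbitrary intersection numbers, any number of moduli, and any number of stacks on nef divisors with unequal negative coefficients. The logarithms turn out to fix the ratios at the same order as the volume. They do so if and only if the sum of the wrapped divisors is ample and no subset of the stacks carries too large a share of the total coefficient; the precise condition is eq.~(\ref{stable}). It is an open condition, so the coefficients need no tuning. It holds for a single stack on an ample divisor, which gives a perturbative counterpart of~\cite{BBKR}. The configuration of~\cite{ACL} saturates the inequalities, and this explains both its equal coefficients and its flat directions. Each of our vacua can be lifted to a dS minimum by one positive term.

The mathematical tools have known relatives. The convex function that we minimise defines the capacity of a volume polynomial in the sense of Gurvits~\cite{Gurvits}. Numerical dimensions are known to control the positivity of products of nef classes~\cite{HX}, and inequalities of Loomis-Whitney type for $(1,1)$-classes appear in~\cite{LX}. We derive what we need from textbook results. All our statements concern the effective supergravity: as in~\cite{ACL}, the logarithmic coefficients are inputs, and we do not compute them.

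Section 2 sets up the effective theory, reduces the F-term potential to one function of the ratios (subsection 2.1) and lists the uplifting terms (subsection 2.2). Section 3 treats one stack (subsection 3.1), general configurations (subsection 3.2), the masses and an example (subsection 3.3), and the dS vacua (subsection 3.4). We conclude in Section 4. The Appendix examines the effect of further corrections.

\section{General Overview}

Let $X$ be a Calabi-Yau threefold with an $O3/O7$ involution, with $h^{1,1}_-=0$ and $h=h^{1,1}$. We assume that fluxes fix the axion-dilaton and the complex structure supersymmetrically. They leave a constant superpotential $\cW_0>0$, in which we absorb the K\"ahler potential of the heavy fields. Open string fields are held fixed, with vanishing expectation values for the charged ones. We use Planck units.

We expand the K\"ahler form as $J=t^i\omega_i$ and write intersection numbers as products. The total volume and the 4-cycle volumes are
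\be
\cV=\tfrac16J^3,\qquad \tau_i=\tfrac12\,\omega_iJ^2 .
\ee
The $\tau_i$ are the imaginary parts of the chiral fields $T_i$. The real parts are periodic axions, which do not appear in the perturbative potential. By the K\"ahler moduli we always mean the $h$ volumes $\tau_i$. With $\kappa_{ij}=\omega_i\omega_jJ$, the tree-level K\"ahler potential $\cK_0=-2\ln\cV$ satisfies
\be
\frac{\partial\cK_0}{\partial\tau_i}=-\frac{t^i}{\cV},\qquad
G^{ij}\equiv\frac{\partial^2\cK_0}{\partial\tau_i\partial\tau_j}=\frac{t^it^j}{2\cV^2}-\frac{(\kappa^{-1})^{ij}}{\cV},\qquad
(G^{-1})_{ij}=\tau_i\tau_j-\cV\kappa_{ij}.
\label{tree}
\ee
The metric $G$ is positive definite, and the kinetic term is $-\frac14G^{ij}\partial\tau_i\partial\tau_j$.

A class is \emph{ample} if it lies in the K\"ahler cone and \emph{nef} if it lies in its closure. We will use the following standard facts~\cite{Laz}.
\begin{itemize}
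\item The sum of an ample and a nef class is ample. If $A,B$ are nef and $Z$ is nef or effective, then $ABZ\ge0$. If $H$ is ample and $A\neq0$ is nef, then $AH^2>0$.
\item For ample $H$, the form $(A,B)\mapsto ABH$ has signature $(1,h-1)$ (Hodge index theorem).
\item Nef classes obey the Khovanskii-Teissier inequalities
\be
(ABC)^2\ge(A^2C)(B^2C),\qquad (AB^2)^3\ge A^3\,(B^3)^2 .
\label{KT}
\ee
\item If $C$ is a nef divisor with $C^3>0$ and $H$ is an ample divisor, then $mC=H+Z$ for some $m>0$ and some effective $Z$ (Kodaira's lemma).
\end{itemize}
The \emph{numerical dimension} of a nef class $A\ne0$ is the largest $m$ for which $A^mH^{3-m}>0$. It does not depend on the ample class $H$. It equals $1$ for the fibre of a K3 or $T^4$ fibration, $2$ for the pull-back of an ample class from the base of an elliptic fibration, and $3$ when $A^3>0$.

\subsection{Effective supergravity with logarithmic corrections}

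Consider $n$ stacks of $7$-branes on non-zero nef divisor classes $D_a$. The indices $a,b,c$ will always label stacks. The world-volume and the transverse volume of a stack are
\be
\tau_a=\tfrac12D_aJ^2,\qquad u_a=\cV/\tau_a ,
\ee
and $\tau_a$ is a linear function of the $\tau_i$. The corrected K\"ahler potential of~\cite{ACL} is
\be
\cK=-2\ln(\cV+\delta),\qquad \delta=\xi+\sum_{a=1}^n\eta_a\ln u_a,\qquad \eta_a<0,
\label{K}
\ee
where $\xi$ is the $\alpha'^3$ correction~\cite{BBHL}. Proportional classes have proportional $u_a$. Branes and orientifold planes in proportional classes can therefore be counted as one stack, and only their total coefficient has to be negative. We define
\be
\gamma=-\frac13\sum_a\eta_a,\qquad w_a=-\frac{\eta_a}{\gamma},\qquad\text{so that}\qquad w_a>0,\quad\sum_aw_a=3 .
\ee
We call the $w_a$ the weights. For negative Euler number, $\xi/\gamma$ is positive and grows as an inverse power of the string coupling $g_s$~\cite{ACL2,LS}. This is the regime of interest.

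The dependence of $\delta$ on the volume separates from its dependence on the ratios:
\be
\delta=\xi+\gamma\,(\phi-\ln\cV),\qquad \phi(J)=\sum_aw_a\ln\tau_a-2\ln\cV .
\label{phi}
\ee
The function $\phi$ is invariant under rescalings of $J$.

To find the potential, write $\cK=\cK_0+\cK_1+\dots$ with $\cK_1=-2\delta/\cV$, and let $\theta=\tau_i\,\partial/\partial\tau_i$. Eq.~(\ref{tree}) gives $(G^{-1})_{ij}\,\partial\cK_0/\partial\tau_j=-\tau_i$. Expanding the inverse metric to first order, as in~\cite{CCQ}, we obtain
\be
\cK^{I\bar J}\cK_I\cK_{\bar J}-3=-2\theta\cK_1-\theta(\theta-1)\cK_1
=\frac2\cV\Big(\theta-\frac32\Big)\Big(\theta-\frac12\Big)\delta .
\ee
Since $\theta\delta=-3\gamma/2$, the leading F-term potential is
\be
V_F=E\,\Big(\frac\xi\gamma+4+\phi-\ln\cV\Big),\qquad E\equiv\frac{3\gamma\cW_0^2}{2\cV^3}.
\label{VF}
\ee
Its stationary points correspond one to one to the stationary rays $J_*$ of $\phi$. Writing $\phi_*=\phi(J_*)$, they have
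\be
\cV=\cV_0\equiv\exp\Big(\frac\xi\gamma+\frac{13}3+\phi_*\Big),\qquad
V_F=-\frac{\gamma\cW_0^2}{2\cV_0^3},\qquad
\frac{\partial^2V_F}{\partial(\ln\cV)^2}=3E>0 .
\label{V0}
\ee
The mixed derivatives between the volume and the ratios vanish there. A non-degenerate minimum of $\phi$ on the space of rays thus gives a non-degenerate minimum of $V_F$. Since $V_F$ increases with $\phi$ at fixed volume, a global minimum of $\phi$ gives a global minimum of (\ref{VF}).

Such a vacuum is also present in the unexpanded potential that follows from (\ref{K}). Put $\tau_i=\cV_0^{2/3}\hat\tau_i$ and $\hat\cV=\cV/\cV_0$. Then
\be
\cK=-2\ln\cV_0-2\ln\Big[\hat\cV+\epsilon\Big(\phi-\phi_*-\ln\hat\cV-\frac{13}3\Big)\Big],\qquad \epsilon=\frac\gamma{\cV_0}.
\label{eps}
\ee
The full potential is therefore $\cW_0^2\cV_0^{-2}\,v(\hat\tau,\epsilon)$, where $v$ is analytic near $\epsilon=0$. The no-scale identity gives $v(\hat\tau,0)=0$. Hence $v/\epsilon$ is analytic too, and at $\epsilon=0$ it reproduces (\ref{VF}). By the implicit function theorem, a non-degenerate minimum persists for small $\epsilon$ at fixed weights, with relative corrections $O(\epsilon)$. The parameter $\epsilon$ is exponentially small in $\xi/\gamma$, so from now on we use (\ref{VF}).

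\subsection{D-terms and other uplifting contributions}

The energy in (\ref{V0}) is negative, so a dS vacuum needs a positive term. We take
\be
V_{\rm up}=\frac{C\,U(J)}{\cV^{\,p}},\qquad C>0,\qquad 0<p<3,
\label{up}
\ee
where $U$ depends only on the ratios. Small F-terms of the flux sector give $U=1$ and $p=2$~\cite{Fup}. An anti-$D3$-brane in a warped throat gives $U=1$ and $p=4/3$, with $C$ exponentially small~\cite{KKLT,KKLMMT}.

A magnetic flux $F\in H^{1,1}(X)$ on a $D7$-brane wrapping $D$ gives $T_i$ a charge proportional to $q_i=DF\omega_i$. The D-term potential is proportional to $(q_i\,\partial\cK/\partial\tau_i)^2$ divided by the volume of $D$~\cite{Dterm}. At large volume it has the form (\ref{up}) with
\be
p=2,\qquad U=\frac{(DFJ)^2}{DJ^2}.
\label{UD}
\ee

\section{K\"ahler Moduli Stabilisation from $D7$-Branes}

It remains to minimise $\phi$. By eq.~(\ref{tree}), the conditions $\partial\phi/\partial\tau_i=0$ read
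\be
J=\sum_ax_aD_a,\qquad x_a=\frac{w_a\cV}{\tau_a}=w_au_a .
\label{bal}
\ee
We call a K\"ahler class that solves this equation \emph{balanced}. We first solve it for one stack and then turn to the general case.

\subsection{A Single $D7$-Brane on an Ample Divisor}

For one stack, $w=3$ and $\gamma=|\eta|/3$. Eq.~(\ref{bal}) says that $J$ is proportional to $D$, so there is a solution in the K\"ahler cone exactly when $D$ is ample. It is the global minimum, because (\ref{KT}) gives
\be
e^{\phi}=\frac92\,\frac{(DJ^2)^3}{(J^3)^2}\ \ge\ \frac92\,D^3,
\ee
with equality at $J\propto D$. The Hessian of $\phi=\cK_0+3\ln\tau_D$ is $G-3\,(d\ln\tau_D)^2$. At the minimum $d\tau_D$ is proportional to $d\cV$. On the directions that preserve the volume the Hessian therefore equals $G$, which is positive definite. One logarithm thus fixes all $h$ moduli, at
\be
J\propto D,\qquad \cV_0=\frac92\,D^3\,\exp\Big(\frac{3\xi}{|\eta|}+\frac{13}3\Big).
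\ee
This is compatible with the negative result of~\cite{ACL} for a single brane. That result concerns $\cV=\tau\sqrt u$, where the wrapped divisor has $D^3=0$.

An ample stack is consistent with $D7$ tadpole cancellation. Let $X$ be the double cover of a smooth Fano threefold $B$, branched along a smooth surface in the class $-2K_B$. The class $O$ of the $O7$-plane is the pull-back of $-K_B$ and is ample. The tadpole is cancelled by branes in classes proportional to $O$ that add up to $8O$, images included. If their total coefficient is negative, all moduli are fixed at $J\propto O$. The bases $B=\mathbb P^1\times dP_m$ with $0\le m\le8$ give examples with $h=m+2$ between $2$ and $10$.

\subsection{Stabilisation of all moduli by intersecting $D7$-branes}

For a non-empty set $I$ of stacks, let $D_I=\sum_{a\in I}D_a$ and $w(I)=\sum_{a\in I}w_a$, and let $\nu(I)$ be the numerical dimension of $D_I$. We call the configuration \emph{stable} if
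\be
\boxed{\ \sum_{a=1}^nD_a\ \text{is ample,}\quad\text{and}\quad w(I)<\nu(I)\ \text{ for every non-empty proper subset }I.\ }
\label{stable}
\ee
The inequality is automatic when $D_I^3>0$. Geometrically, stacks on the fibre of a K3 or $T^4$ fibration must carry less than one third of $\sum_a|\eta_a|$. Stacks pulled back from the base of one elliptic fibration must together carry less than two thirds. Our main result is the following.

\medskip\noindent
\emph{The potential (\ref{VF}) has an isolated stationary point in the K\"ahler cone if and only if the configuration is stable. In that case it has exactly one stationary point. This point is the global minimum, and all $h$ K\"ahler moduli have positive squared masses. If instead $w(I)>\nu(I)$ for some $I$, the potential (\ref{VF}) is unbounded below at fixed volume.}
\medskip

We prove the statement about the masses in the next subsection, and the rest here. The idea is to regard the coefficients $x_a=e^{y_a}$ in (\ref{bal}) as the unknowns. Define
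\be
J_x=\sum_ax_aD_a,\qquad \psi(y)=\ln J_x^3-\sum_aw_ay_a,\qquad
\pi_{abc}=\frac{x_ax_bx_c\,D_aD_bD_c}{J_x^3}.
\ee
The class $J_x$ is ample exactly when $H\equiv\sum_aD_a$ is ample, because both $J_x-(\min_a x_a)H$ and $(\max_a x_a)H-J_x$ are nef. A balanced class can therefore exist only if $H$ is ample, which we assume in the first three steps below.

Since the $D_a$ are nef, $\pi_{abc}$ is a probability distribution on ordered triples of stacks. Its support does not depend on $y$. The function $\psi$ is unchanged by a common shift of all the $y_a$, and
\be
\frac{\partial\psi}{\partial y_a}=3\sum_{b,c}\pi_{abc}-w_a=\frac{x_a\tau_a(J_x)}{\cV(J_x)}-w_a,\qquad
\sum_{a,b}f_af_b\frac{\partial^2\psi}{\partial y_a\partial y_b}={\rm Var}_\pi(f_a+f_b+f_c).
\label{dpsi}
\ee
So $\psi$ is convex, and the balanced classes are precisely the $J_x$ at which $\psi$ is stationary.

\begin{itemize}
\item \emph{The condition is necessary.}
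Let $J=J_x$ be balanced, and let $N_I$ count how many of the three indices $a,b,c$ lie in $I$. If $D_aD_bD_c>0$, then $D_I^{N_I}H^{3-N_I}\ge D_aD_bD_c>0$. Thus $N_I\le\nu(I)$ on the support of $\pi$. Summing the stationarity conditions over $a\in I$ gives
\be
w(I)=\langle N_I\rangle_\pi\le\nu(I).
\label{nec}
\ee
Suppose that equality holds for a non-empty proper subset $I$. Then $N_I=\nu(I)$ on the whole support. Multiplying all $x_a$ with $a\in I$ by the same $s>0$ leaves $\pi$ unchanged. Hence
\be
J+(s-1)J_I,\qquad J_I=\sum_{a\in I}x_aD_a,
\label{valley}
\ee
is balanced for every $s>0$. We have $\nu(I)=w(I)<3$, so $J_I^3=0$ and $J_I$ is not proportional to $J$. The stationary point then lies on a flat valley and is not isolated.

\item \emph{A stable configuration has exactly one balanced ray.}
The case $n=1$ was treated above, so let $n\ge2$. Given $y$, label the stacks so that $y_1\ge\dots\ge y_n$. Put $I_j=\{1,\dots,j\}$, $\nu_j=\nu(I_j)$ and $\nu_0=0$. The $\nu_j$ are non-decreasing and $\nu_n=3$. For $m=1,2,3$, let $j_m$ be the first $j$ with $\nu_j\ge m$, and let $A_m=D_{I_{j_m}}$.

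We claim that $A_1A_2A_3>0$. For the Lorentzian form $ABH$, the class $A_1$ is a non-zero future-directed causal vector, and $A_2$ is future-directed and timelike. Therefore $A_1A_2H>0$. By Kodaira's lemma, a positive multiple of $A_3$ equals $H+Z$ with $Z$ effective. Since $A_1A_2Z\ge0$, the claim follows. Being an integer, $A_1A_2A_3$ is at least $1$.

Each class $J_x-x_{j_m}A_m$ is nef, so
\be
J_x^3\ \ge\ x_{j_1}x_{j_2}x_{j_3}\,A_1A_2A_3\ \ge\ \exp\sum_j(\nu_j-\nu_{j-1})\,y_j .
\ee
Summation by parts now gives
\be
\psi(y)\ \ge\ \sum_{j=1}^{n-1}\big(\nu_j-w(I_j)\big)(y_j-y_{j+1})\ \ge\ \sigma\,\big(\max_ay_a-\min_ay_a\big),
\label{coer}
\ee
where $\sigma>0$ is the least value of $\nu(I)-w(I)$ over non-empty proper subsets. Hence $\psi$ attains its minimum, and a balanced class exists.

If the variance in (\ref{dpsi}) vanishes for some $f$, then $f_a+f_b+f_c$ is constant on the support of $\pi$. In that case $\psi$ is an affine function on the entire line $y+sf$, $s\in\mathbb R$. By (\ref{coer}) this requires all $f_a$ to be equal. We conclude that
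\be
{\rm Var}_\pi(f_a+f_b+f_c)>0\qquad\text{for every non-constant }f.
\label{strict}
\ee
The function $\psi$ is thus strictly convex modulo common shifts, and the balanced ray $J_*$ is unique.

\item \emph{The balanced ray is the global minimum.}
Take any K\"ahler class $J$ and set $x_a=w_a\cV(J)/\tau_a(J)$. Then $J_xJ^2=2\sum_ax_a\tau_a=J^3$, and the second inequality in (\ref{KT}) gives $J_x^3\le J^3$. Therefore
\be
\min\psi\ \le\ \psi(\ln x)\ \le\ \ln(6\cV)-\sum_aw_a\ln\frac{w_a\cV}{\tau_a}
=\phi(J)+\ln6-\sum_aw_a\ln w_a .
\ee
Both inequalities become equalities at $J=J_*$, so $\phi(J)\ge\phi(J_*)$.

\item \emph{An overweight subset causes a runaway.}
Let $w(I)>\nu(I)\equiv\nu$. Take $J=sD_I+H'$, with $H'$ any ample class and $s\to\infty$. The volume grows as $s^\nu$. We have $\tau_a=O(s^{\nu-1})$ for $a\in I$, and $\tau_a=O(s^\nu)$ for the other stacks. Hence
\be
\phi\ \le\ \big[(\nu-1)w(I)+\nu\,(3-w(I))-2\nu\big]\ln s+O(1)=\big(\nu-w(I)\big)\ln s+O(1),
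\label{run}
\ee
which tends to $-\infty$. Since $\phi$ is scale invariant, the same path can be followed at fixed volume.
\end{itemize}

The ray $J_*$ depends on the divisors and the weights, but not on $\xi/\gamma$. As $\xi/\gamma$ grows, every holomorphic curve therefore grows as $\cV_0^{1/3}$, and no cycle stays near the string scale.

\subsection{Mass spectrum and the toroidal-like geometry}

At the balanced point, the Hessian of $\phi$ is
\be
\phi''=G-\sum_aw_a\,e_a\otimes e_a,\qquad e_a=d\ln\tau_a .
\ee
Let $\mu$ denote the eigenvalues of $\sum_aw_ae_a\otimes e_a$ relative to $G$. They are non-negative. The non-zero ones coincide with the non-zero eigenvalues of the $n\times n$ matrix $G^{-1}(e_a,e_b)\,w_b$. From (\ref{tree}) and (\ref{bal}),
\be
G^{-1}(e_a,e_b)\,w_b=\Big(1-\frac{\cV\,D_aD_bJ}{\tau_a\tau_b}\Big)w_b=w_b-2Q_{ab},\qquad
Q_{ab}=\frac{x_b\,D_aD_bJ}{D_aJ^2}.
\label{Q}
\ee
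The entries of $Q$ are non-negative, its rows sum to one, and $w_aQ_{ab}=3\sum_c\pi_{abc}$ is symmetric. The constant vector is an eigenvector of (\ref{Q}) with $\mu=1$. It corresponds to the overall scale, along which $\phi$ is flat. The other eigenvectors obey $\sum_aw_af_a=0$ and $Qf=-\frac12\mu f$. For these,
\be
{\rm Var}_\pi(f_a+f_b+f_c)=\sum_aw_af_a^2+2\sum_{a,b}w_aQ_{ab}f_af_b=(1-\mu)\sum_aw_af_a^2 .
\ee
By (\ref{strict}), the $h-1$ eigenvalues $\mu_\alpha$ that belong to the ratios satisfy $0\le\mu_\alpha<1$. The minimum is non-degenerate, which completes the proof of the main result.

The scale direction is $G$-orthogonal to the surfaces of constant volume, and its canonical field is $\sqrt{2/3}\,\ln\cV$. The masses are therefore
\be
m_\cV^2=\frac92E=\frac{27\gamma\cW_0^2}{4\cV_0^3},\qquad
m_\alpha^2=2E\,(1-\mu_\alpha)=\frac49\,(1-\mu_\alpha)\,m_\cV^2 .
\label{masses}
\ee
The trace of (\ref{Q}) gives the sum rule
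\be
\sum_\alpha\mu_\alpha=2-2\,{\rm tr}\,Q\ \le\ 2 .
\label{sum}
\ee
At most $n-1$ of the $\mu_\alpha$ are non-zero, so at least $h-n$ moduli have mass exactly $\frac23m_\cV$. However large $h$ and $n$ are, at most three moduli have $m_\alpha^2<\frac29m_\cV^2$. All the masses are smaller than the gravitino mass $\cW_0/\cV_0$ by a factor of order $\sqrt\epsilon$.

As an example, take the double cover of $\mathbb P^1\times\mathbb P^1\times\mathbb P^1$, which is the threefold used in~\cite{LS}. It has three K3 fibre classes $D_1,D_2,D_3$, volume $\cV=2t^1t^2t^3\propto\sqrt{\tau_1\tau_2\tau_3}$, and K\"ahler cone $t^i>0$. With one stack on each fibre, (\ref{nec}) requires $w_a\le1$ for three weights whose sum is $3$. They must all equal $1$, and the valleys (\ref{valley}) are then flat. These are the equal coefficients and the two flat directions of~\cite{ACL}.

Now add a stack in the ample class $D_4=D_1+D_2+D_3$. The total $D7$ charge is unchanged if each new brane replaces one brane from each of the three old stacks. Condition (\ref{stable}) becomes $w_1,w_2,w_3<1$, which is now a non-empty open set. Since $u_a=t^a$ for $a\le3$, eq.~(\ref{bal}) reads $t^a=w_at^a+x_4$, with solution
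\be
t^1:t^2:t^3=\frac1{1-w_1}:\frac1{1-w_2}:\frac1{1-w_3}.
\ee
If $w_1=w_2=w_3$, then ${\rm tr}\,Q=w_4/3$. By symmetry and (\ref{sum}), the two formerly flat directions acquire $m_\alpha^2=\frac4{27}w_4\,m_\cV^2$.

\subsection{Uplifting to de Sitter vacua}

We add the term (\ref{up}) to the potential of a stable configuration. With $k=3-p$, the sum is
\be
V=E\,g,\qquad g=\frac\xi\gamma+4+\phi-\ln\cV+r,\qquad r=\frac{2C\,U\,\cV^{\,k}}{3\gamma\cW_0^2}.
\ee
We distinguish two cases.

\begin{itemize}
\item \emph{The uplift depends only on the volume.}
For $U=1$, the ratios stay at $J_*$. Define
\be
z=k\ln\frac\cV{\cV_0},\qquad \rho=\frac{2pk\,C\,\cV_0^{\,k}}{9\gamma\cW_0^2}.
\ee
On the ray $J_*$ we have $r=3\rho e^z/(pk)$ and $g=-\frac13-\frac zk+r$, so that
\be
\frac{\partial V}{\partial\ln\cV}=\frac{3E}k\,\big(z-\rho e^z\big).
\ee
A minimum exists exactly when $\rho<1/e$. It lies at the root $0<z<1$ of $ze^{-z}=\rho$, where
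\be
V=E\Big(\frac zp-\frac13\Big),\qquad m_\cV^2=\frac92E\,(1-z),\qquad m_\alpha^2=2E\,(1-\mu_\alpha),
\ee
with $E$ evaluated at $\cV=\cV_0e^{z/k}$. The energy is positive for $z>p/3$. Hence there is a dS minimum with all $h$ moduli massive if and only if
\be
\frac p3\,e^{-p/3}<\rho<\frac1e .
\label{window}
\ee
The interval is non-empty for every $0<p<3$, and it is the same for all threefolds and all stable configurations.

This one-variable calculation follows that of~\cite{ACL}, which also provides a check. After the ratios are eliminated, the model of~\cite{ACL} has $p=2$, $\gamma=2|\eta_\tau|$, $\cV_0=e^{13/3}$ and $C=3d$, where $d=(d_1d_2d_3)^{1/3}$ in its notation. Eq.~(\ref{window}) becomes $e^{-5}<d/(|\eta_\tau|\cW_0^2)<\frac32e^{-16/3}$. These are the bounds $0.006738$ and $0.007242$ found there.

\item \emph{The uplift depends on the ratios.}
Suppose that the function
\be
\Psi=\phi+\frac1k\ln U
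\ee
has a non-degenerate local minimum on the space of rays. We show that there is then a dS minimum for an open interval of $C$. At fixed ratios, $g$ is strictly convex in $\ln\cV$. Its minimum lies at $r=1/k$ and equals $\Psi+k^{-1}\ln C$ plus a constant. Choose $C=C_0$ so that this value vanishes at the minimum of $\Psi$. Then $g$ has a non-degenerate minimum with value zero, and so does $V=Eg$. The minimum persists for $C$ near $C_0$, and its energy obeys $dV/dC=U/\cV^{\,p}>0$. It is therefore a dS minimum for $C$ slightly above $C_0$.
\end{itemize}

The argument following (\ref{eps}) applies in both cases, with $\rho$ held fixed as $\epsilon\to0$. These dS minima are thus also minima of the unexpanded potential.

The second case shows that one D-term is enough for every stable configuration. Magnetise any one of the stacks, with divisor $D$, and first take $F$ along $J_*$. The first inequality in (\ref{KT}) shows that the function (\ref{UD}) satisfies $U\ge DF^2>0$, with equality at $J_*$. The term $\ln U$ is then stationary at $J_*$ with a non-negative Hessian, and the positive Hessian of $\phi$ makes the minimum of $\Psi$ non-degenerate. This property survives small changes in the direction of $F$, and rescaling $F$ only shifts $\Psi$. It therefore holds on an open cone of fluxes, which contains properly quantised ones.

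On the toroidal-like threefold the cone can be found exactly. Take a single stack on $D=\sum_in_iD_i$ with all $n_i>0$, and a flux with charges $q_i=DFD_i$. Since $\tau_D=\cV\sum_in_i/t^i$,
\be
\Psi=2\ln\Big(\sum_i\frac{n_i}{t^i}\Big)+2\ln\Big|\sum_iq_it^i\Big|+{\rm const}.
\ee
Stationarity requires $q_it^i\propto n_i/t^i$. There is a solution exactly when the three charges are non-zero and have the same sign, namely
\be
t^i\propto\sqrt{n_i/|q_i|}\,.
\ee
Both terms of $\Psi$ are then logarithms of positive sums of exponentials of the $\ln t^i$, with positive Hessians transverse to the overall scale. The minimum is non-degenerate. In the geometry of~\cite{ACL}, one magnetised stack in an ample class therefore gives a dS vacuum with all three moduli fixed.

As in~\cite{ACL}, we have treated $C/\cW_0^2$ as an adjustable parameter. For a D-term, a dS vacuum needs $C\sim\gamma\cW_0^2/\cV_0$. With quantised flux and no warping, this is compatible with a gravitino mass below the Kaluza-Klein scale only at moderate volume. At exponentially large volume one needs a source with exponentially small $C$, such as the warped uplift covered by (\ref{window}).

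\section{Conclusions}

We have determined when the logarithmic corrections of $D7$-branes fix the K\"ahler class. For stacks on nef divisors with negative coefficients, the answer is condition (\ref{stable}), for any number of moduli and any intersection form. When it holds, the leading potential has a unique vacuum. All cycles are large in it, and the ratios get masses at the same order in $1/\cV$ as the volume. The toroidal-like volume form, the three stacks and the three D-terms of the original construction can all be given up. A single ample stack fixes every modulus, and a single uplifting term gives a dS minimum.

These results hold in the effective theory (\ref{K}), and they do not amount to a complete string vacuum. That would require computing the $\eta_a$ and the finite threshold corrections on a given threefold, choosing fluxes that cancel the $D3$ tadpole, and stabilising the open string fields. The axions that are not absorbed by $U(1)$ gauge fields remain massless in perturbation theory. For a given brane configuration, condition (\ref{stable}) specifies the range in which the computed coefficients must fall.

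\section*{Appendix}

Here we examine three kinds of corrections to (\ref{K}). We assume, as in~\cite{ACL}, that the uplift is the only term in the potential that falls with a power of the volume smaller than three.

The first kind is suppressed by further powers of the volume. Kaluza-Klein and winding loops contribute at order $\cV^{-10/3}$~\cite{CCQ}, and $F^4$ terms at order $\cV^{-11/3}$~\cite{CLW}. Near the vacuum, these terms and their derivatives with respect to $\hat\tau_i$ are suppressed relative to (\ref{VF}) by at least $\cV_0^{-1/3}$. If their coefficients grow at most as powers of $1/g_s$, they are negligible at weak coupling. Our non-degenerate minima then persist, whatever the signs of these coefficients.

The second kind consists of higher powers of the logarithms, which can matter because $\ln\cV_0$ is large. Suppose that they sum to $\delta=g_s^{-3/2}\,\Gamma(g_s\ln u_1,\dots,g_s\ln u_n)$, with $\Gamma$ smooth. Suppose also that $\Gamma$ vanishes at a point $(\ell,\dots,\ell)$ with $\ell>0$, and that all $\partial_a\Gamma$ are negative there. For bounded $\ln u_a-\ell/g_s$, Taylor's theorem gives
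\be
\delta=\sum_a\eta_a\Big(\ln u_a-\frac\ell{g_s}\Big)+O(g_s^{1/2}),\qquad \eta_a=g_s^{-1/2}\,\partial_a\Gamma ,
\ee
with the same bound on the derivatives of the remainder with respect to $\ln u_a$. This is (\ref{K}) with $\xi/\gamma=3\ell/g_s$, up to terms of relative order $g_s$. The vacuum (\ref{V0}) lies in the region where the expansion holds. It therefore persists if these $\eta_a$ satisfy (\ref{stable}).

The third kind is a finite threshold correction $\delta\to\delta+\gamma\Delta$, where $\Delta$ depends only on the ratios. It includes the freedom to redefine each $u_a$ by a factor of order one. Since $\theta\Delta=0$, its effect is to replace $\phi$ by $\phi+\Delta$ in (\ref{VF}). If $\Delta$ and its first two derivatives are small near $J_*$, the minimum only shifts. The same holds for additional logarithms with small coefficients of either sign, on arbitrary effective divisors.

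If $\Delta$ is continuous and bounded but not small, the position of the vacuum and the masses (\ref{masses}) change. The inequalities (\ref{stable}) still govern the runaway directions. A bounded term cannot stop the runaway (\ref{run}). Conversely, let the configuration be stable and fix a stack $b$. For small $s>0$, the weights $w'_a=(w_a-3s\,\delta_{ab})/(1-s)$ are positive, sum to $3$ and are again stable. The corresponding function $\phi_{w'}$ is bounded below, and
\be
\phi=(1-s)\,\phi_{w'}+3s\,\ln\frac{\tau_b}{\cV^{2/3}} .
\ee
At $\cV=1$, an upper bound on $\phi+\Delta$ thus bounds every $\tau_b$, and hence $HJ^2$ with $H=\sum_aD_a$. By (\ref{KT}), $H^2J\le(HJ^2)^2/J^3$ is bounded too. The nef classes with $H^2J$ at most a given value form a compact set. A minimising sequence for $\phi+\Delta$ therefore has a subsequence that converges to a nef class of unit volume, and there is no runaway to infinite anisotropy.

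On a general threefold the limit could lie on a wall of the K\"ahler cone. This cannot happen if the volume vanishes on the whole boundary of the cone, as it does for $\cV=2t^1t^2t^3$. On such threefolds, the F-term potential of a stable configuration has a global minimum inside the cone for every bounded continuous $\Delta$.

\begin{thebibliography}{99}

\bibitem{GKP} S.~B.~Giddings, S.~Kachru and J.~Polchinski, ``Hierarchies from fluxes in string compactifications,'' hep-th/0105097.

\bibitem{KKLT} S.~Kachru, R.~Kallosh, A.~Linde and S.~P.~Trivedi, ``De Sitter vacua in string theory,'' hep-th/0301240.

\bibitem{LVS} V.~Balasubramanian, P.~Berglund, J.~P.~Conlon and F.~Quevedo, ``Systematics of moduli stabilisation in Calabi-Yau flux compactifications,'' hep-th/0502058.

\bibitem{pert} G.~von Gersdorff and A.~Hebecker, hep-th/0507131; M.~Berg, M.~Haack and B.~K\"ors, hep-th/0508171; S.~L.~Parameswaran and A.~Westphal, hep-th/0602253.

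\bibitem{ACL} I.~Antoniadis, Y.~Chen and G.~K.~Leontaris, ``Perturbative moduli stabilisation in type IIB/F-theory framework,'' arXiv:1803.08941.

\bibitem{AB} I.~Antoniadis and C.~Bachas, ``Branes and the gauge hierarchy,'' hep-th/9812093.

\bibitem{ACL2} I.~Antoniadis, Y.~Chen and G.~K.~Leontaris, ``Logarithmic loop corrections, moduli stabilisation and de Sitter vacua in string theory,'' arXiv:1909.10525.

\bibitem{LS} G.~K.~Leontaris and P.~Shukla, ``Stabilising all K\"ahler moduli in perturbative LVS,'' arXiv:2203.03362.

\bibitem{review} G.~K.~Leontaris and P.~Shukla, ``Towards systematics of Calabi-Yau landscape for string cosmology,'' arXiv:2604.28189.

\bibitem{Bera} S.~Bera, D.~Chakraborty, G.~K.~Leontaris and P.~Shukla, ``Inflating in perturbative LVS: global embedding and robustness,'' arXiv:2405.06738.

\bibitem{Bas} V.~Basiouris, ``Thermal effects and finite-temperature cosmology in perturbatively stabilized large volume scenarios,'' arXiv:2605.22998.

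\bibitem{BQ} C.~P.~Burgess and F.~Quevedo, ``RG-induced modulus stabilization: perturbative de Sitter vacua and improved $D3$-$\overline{D3}$ inflation,'' arXiv:2202.05344.

\bibitem{CLW} D.~Ciupke, J.~Louis and A.~Westphal, ``Higher-derivative supergravity and moduli stabilization,'' arXiv:1505.03092.

\bibitem{BBKR} K.~Bobkov, V.~Braun, P.~Kumar and S.~Raby, ``Stabilizing all K\"ahler moduli in type IIB orientifolds,'' arXiv:1003.1982.

\bibitem{Gurvits} L.~Gurvits, ``A polynomial time algorithm to approximate the mixed volume within a simply exponential factor,'' cs/0702013.

\bibitem{HX} J.~Hu and J.~Xiao, ``Hard Lefschetz properties, complete intersections and numerical dimensions,'' arXiv:2212.13548.

\bibitem{LX} B.~Lehmann and J.~Xiao, ``Correspondences between convex geometry and complex geometry,'' arXiv:1607.06161.

\bibitem{Laz} R.~Lazarsfeld, \emph{Positivity in Algebraic Geometry I}, Springer (2004), Sections 1.4, 1.6 and 2.2; C.~Voisin, \emph{Hodge Theory and Complex Algebraic Geometry I}, Cambridge University Press (2002), Section 6.3.

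\bibitem{BBHL} K.~Becker, M.~Becker, M.~Haack and J.~Louis, ``Supersymmetry breaking and $\alpha'$-corrections to flux induced potentials,'' hep-th/0204254.

\bibitem{CCQ} M.~Cicoli, J.~P.~Conlon and F.~Quevedo, ``Systematics of string loop corrections in type IIB Calabi-Yau flux compactifications,'' arXiv:0708.1873.

\bibitem{Fup} A.~Saltman and E.~Silverstein, hep-th/0402135; D.~Gallego, M.~C.~D.~Marsh, B.~Vercnocke and T.~Wrase, arXiv:1707.01095.

\bibitem{KKLMMT} S.~Kachru, R.~Kallosh, A.~Linde, J.~Maldacena, L.~McAllister and S.~P.~Trivedi, ``Towards inflation in string theory,'' hep-th/0308055.

\bibitem{Dterm} C.~P.~Burgess, R.~Kallosh and F.~Quevedo, hep-th/0309187; H.~Jockers and J.~Louis, hep-th/0502059; M.~Haack, D.~Krefl, D.~L\"ust, A.~Van Proeyen and M.~Zagermann, hep-th/0609211.

\end{thebibliography}

\end{document}
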